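\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\X}{{\bf X}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\CL}{{\sf CL}}
\newcommand{\K}{{\sf K}}
\newcommand{\hf}{\tfrac12}
\newcommand{\leI}{\leq_{\rm I}}
\newcommand{\ok}{{\sf ok}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ent}{\vDash^{\Sv}_{\X}}
\renewcommand{\arraystretch}{1.25}

\title{\textsc{On many-valued presentations of classical logic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Which truth tables, on any number of values, validate exactly the inferences of classical logic? Da R\'e, Szmuc, Chemla and \'Egr\'e settled the case of three values with negation, conjunction and disjunction. We settle the propositional question for every set of values, every set of Boolean connectives and every intersective mixed consequence relation. The tables must contain a Boolean core and admit certain maps into the Strong Kleene tables. With quantifiers, the same criterion is exact for the five three-valued relations, and for finitely many values when consequence preserves designated values. In general it fails from four values on, and no effective criterion can replace it: recognizing the finite presentations of first-order classical logic is $\Pi^0_2$-complete.
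\end{abstract}

\section{Presenting classical logic with many values}

The aim of this paper is to determine which many-valued truth tables, paired with which definitions of validity, give all and only the classical inferences. One way to get such tables is to split True and False into several values that behave alike. Another is to read premises and conclusions differently. An inference is $st$-valid if its premises cannot all take the value $1$ while its conclusions all take the value $0$. Under this definition the Strong Kleene tables give classical logic \cite{cerv}, and so do the Weak Kleene tables \cite{sf}, although their middle value imitates neither truth nor falsity.

Da R\'e, Szmuc, Chemla and \'Egr\'e \cite{dsce} found all three-valued tables for $\neg,\wedge,\vee$ that give classical logic, under each of five definitions of validity. Their main theorem concerns $st$. The tables must be classical on $\{0,1\}$, and must either be monotonic in the information order or collapse onto the two-valued tables. The proof examines the tables cell by cell. They leave three extensions open \cite[\S4.2]{dsce}: to other connectives, to more values, and to first-order logic.

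We take up all three. For propositional logic a single criterion covers any values, any Boolean connectives and any intersective mixed definition of validity (Theorem~\ref{thm:main}). Monotonicity and collapsibility turn out to be two ways of meeting one condition, which says that the tables, read through a suitable map, never assert more than the Strong Kleene tables do.

For first-order logic the answer depends on the values. The criterion remains exact for three values, where $st$ has $33{,}024$ presentations, and for two broad classes of finite tables (Theorem~\ref{thm:fo}). But there is a four-valued presentation that violates it. Moreover, whether finite tables present first-order classical logic is undecidable already for $st$, and is $\Pi^0_2$-complete in general (Theorem~\ref{thm:hard}).

Section~\ref{sec:def} sets up the criterion, Section~\ref{sec:main} states the results, and Section~\ref{sec:comp} relates them to earlier work. The longer proofs are in the Appendices.

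\section{Definitions}\label{sec:def}

\subsection{Logical consequence}

Fix any set of connectives, each connective $\star$ having an arity $n\geq0$ and a classical table $\star^{\CL}:\{0,1\}^n\to\{0,1\}$. Formulae are built from denumerably many variables. A \emph{scheme} $\X$ on a nonempty set $V$ gives each connective a table $V^n\to V$, also written $\star$. Valuations into $V$ respect these tables.

\begin{definition}
A \emph{standard} is a pair $(T,F)$ of subsets of $V$. It is \emph{pure} if $F=V\setminus T$. A \emph{definition of validity} is a nonempty set $\Sv$ of standards. For sets of formulae $\Gamma,\Delta$, we write $\Gamma\ent\Delta$ if there are no $(T,F)\in\Sv$ and valuation $v$ with $v[\Gamma]\subseteq T$ and $v[\Delta]\subseteq F$. We call $\ent$ \emph{classical} if it equals two-valued consequence $\vDash_2$.
\end{definition}

This covers all the intersective mixed relations of \cite{ces}. On $\{0,\hf,1\}$, four of the five relations of \cite{dsce} are given by a single standard:
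\[
\begin{array}{ll}
st:\ (\{1\},\{0\}), & ss:\ (\{1\},\{0,\hf\}),\\
tt:\ (\{1,\hf\},\{0\}),\qquad & ts:\ (\{1,\hf\},\{0,\hf\}).
\end{array}
\]
The fifth, $ss\cap tt$, has the standards of both $ss$ and $tt$. We use the name $st$ for $(\{1\},\{0\})$ on any $V$ containing $0$ and $1$.

The \emph{first-order} language has denumerably many individual constants and denumerably many predicates of each arity $n\geq0$, without identity or function symbols. Its connectives include $\neg,\wedge,\vee$, and vacuous quantification is allowed. A \emph{first-order scheme} also has tables for $\forall$ and $\exists$, which send nonempty subsets of $V$ to elements of $V$. These are the usual distribution quantifiers \cite{carnielli}. A model $M$ has a nonempty domain $D$ and interprets constants in $D$ and $n$-ary predicates as maps $D^n\to V$. The value $\|QxA\|_M$ is $QY$, where $Y$ is the set of values that $A$ takes as $x$ ranges over $D$. Consequence between sets of sentences is defined as above, with models in place of valuations.

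\subsection{Properties of schemes: Boolean cores and Kleene maps}

By an \emph{operation} we mean a connective or, in the first-order case, a quantifier. A quantifier applies to any nonempty family $\bar a=(a_i)$ through its set of members, and $\forall^{\CL}=\min$, $\exists^{\CL}=\max$. The definitions below thus apply to both languages.

A scheme with $0,1\in V$ is \emph{Boolean normal} if each operation $\star$ agrees with $\star^{\CL}$ on Boolean arguments. Our first property relaxes this.

\begin{definition}[Boolean core]
A \emph{Boolean core} for $(T,F)$ is a pair of nonempty sets $B_1\subseteq T$, $B_0\subseteq F$ such that, for every operation $\star$,
\[
a_i\in B_{y_i}\text{ for all }i\quad\text{implies}\quad\star(\bar a)\in B_{\star^{\CL}(\bar y)}.
\]
\end{definition}

The information order on $\{0,\hf,1\}$ is given by $x\leI y$ iff $x=\hf$ or $x=y$. The \emph{Strong Kleene table} $\star^{\K}$ has $\star^{\K}(\bar x)=b\in\{0,1\}$ if $\star^{\CL}(\bar y)=b$ for every Boolean $\bar y$ with $x_i\leI y_i$ for all $i$. If there is no such $b$, then $\star^{\K}(\bar x)=\hf$. In particular $\wedge^{\K}$ and $\forall^{\K}$ are $\min$, while $\vee^{\K}$ and $\exists^{\K}$ are $\max$.

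\begin{definition}[Kleene map]
A \emph{Kleene map} for $(T,F)$ is a function $h:V\to\{0,\hf,1\}$ that is $1$ on $T$, is $0$ on $F$, and satisfies
\begin{equation}\label{eq:kleene}
h(\star(\bar a))\leI\star^{\K}(h\bar a)
\end{equation}
for every operation $\star$ and all arguments $\bar a$, where $h\bar a=(h(a_i))$.
\end{definition}

Once $h$ is chosen, \eqref{eq:kleene} constrains each cell of each table separately, as in Figure~\ref{fig:kleene}. If $h$ takes only Boolean values, \eqref{eq:kleene} says that $h$ is a homomorphism to the two-valued tables, and we say that $h$ \emph{collapses} the scheme.

\begin{figure}[ht]
\[
\begin{array}{c|c}&\neg\\\hline 1&0,\hf\\ \hf&\hf\\ 0&1,\hf\end{array}
\qquad
\begin{array}{c|ccc}\wedge&1&\hf&0\\\hline 1&1,\hf&\hf&0,\hf\\ \hf&\hf&\hf&0,\hf\\ 0&0,\hf&0,\hf&0,\hf\end{array}
\qquad
\begin{array}{c|ccc}\vee&1&\hf&0\\\hline 1&1,\hf&1,\hf&1,\hf\\ \hf&1,\hf&\hf&\hf\\ 0&1,\hf&\hf&0,\hf\end{array}
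\]
\caption{Permitted $h$-values of an output, given the $h$-values of the inputs}\label{fig:kleene}
\end{figure}

On $\{0,\hf,1\}$, let $\tau_\alpha$ fix $0$ and $1$ and send $\hf$ to $\alpha$. As in \cite{dsce}, a three-valued scheme is \emph{falsity-collapsible} if $\tau_0$ collapses it, and \emph{truth-collapsible} if $\tau_1$ does. We call it \emph{sub-Kleene} if the identity satisfies \eqref{eq:kleene}, that is, if its tables come from the Strong Kleene ones by changing some entries to $\hf$.

\subsection{The criterion}

\begin{definition}
The pair $(\X,\Sv)$ meets the \emph{Boole--Kleene criterion} if some standard in $\Sv$ has a Boolean core and every standard in $\Sv$ has a Kleene map.
\end{definition}

In either language, the core ensures that only classical inferences are valid (Lemma~\ref{lem:core}), and the maps ensure that all of them are (Lemma~\ref{lem:map}). So the criterion is always sufficient. The question is when it is necessary.

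\section{Main characterization results}\label{sec:main}

\subsection{Propositional logic}

\begin{theorem}\label{thm:main}
Let $\X$ be a propositional scheme, for any connectives and on any set of values, and let $\Sv$ be any definition of validity. Then $\ent$ is classical if and only if $(\X,\Sv)$ meets the Boole--Kleene criterion.
\end{theorem}

\begin{proof}
See Lemmas~\ref{lem:core}--\ref{lem:mapnec}.
\end{proof}

\begin{corollary}\label{cor:three}
Let $\X$ be a three-valued scheme for any set of connectives.
\begin{enumerate}
\item Under $st$, it is classical iff it is Boolean normal and is sub-Kleene, truth-collapsible or falsity-collapsible.
\item Under $ss$, it is classical iff it is falsity-collapsible. Under $tt$, it is classical iff it is truth-collapsible.
\item Under $ss\cap tt$, it is classical iff it is the Strong Kleene scheme and every $\star^{\CL}$ preserves the order $0<1$.
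\item Under $ts$, it is never classical.
\end{enumerate}
\end{corollary}

\begin{proof}
For $st$, the only possible core is $\{1\},\{0\}$, and the possible maps are $\tau_0$, $\tau_1$ and the identity. For $ss$ the only possible map is $\tau_0$, and for $tt$ it is $\tau_1$. In both cases, if the map works then $T,F$ is a core. For $ts$ there is no map, since $T$ meets $F$.

For $ss\cap tt$ we need $\tau_\alpha(\star(\bar a))=\star^{\CL}(\tau_\alpha\bar a)$ for both $\alpha=0$ and $\alpha=1$. Every pair of Boolean tuples $\bar y\leq\bar y'$ has the form $(\tau_0\bar a,\tau_1\bar a)$, and $\tau_0\leq\tau_1$, so $\star^{\CL}$ must preserve order. If it does, the unique solution of the two equations is $\star^{\K}(\bar a)$.
\end{proof}

This contains the classification in \cite{dsce}. Indeed, a Boolean normal table that is monotonic for $\leI$ is sub-Kleene. The converse holds for nonconstant connectives of arity at most two: the all-$\hf$ tuple must receive $\hf$, and every other strict comparison has a Boolean tuple on top. From arity three on, however, ``monotonic or collapsible'' is no longer necessary. Take Strong Kleene negation and ternary conjunction, and change the value at $(0,0,\hf)$ to $\hf$. The result is classical under $st$. It is not collapsible, and it is not monotonic since $(0,\hf,\hf)$ still receives $0$.

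Several constructions below share a convention. To \emph{specify a scheme by a list}, we take a set of values containing $0$, $1$ and $*$, make the scheme Boolean normal, and list some entries that have a non-Boolean argument and no argument $*$. Every remaining entry is $*$. In particular $*$ is infectious. These schemes use only the connectives $\neg,\wedge,\vee$.

\begin{theorem}\label{thm:np}
Given a finite scheme for $\neg,\wedge,\vee$ and a list of standards, deciding classicality is NP-complete. It remains so for Boolean normal schemes under $st$.
\end{theorem}

\begin{proof}
A core and the Kleene maps can be guessed and checked in polynomial time. For hardness, let $A$ be a compound formula. Take a new value $[B]$ for each proper subformula $B$, and put $[A]=1$. For each compound subformula list the entry $\star([B_1],\dots,[B_n])=[\star(B_1,\dots,B_n)]$. If a Boolean valuation $b$ satisfies $A$, then $h([B])=b(B)$, $h(0)=0$, $h(*)=\hf$ defines a Kleene map, so the scheme is classical. If $A$ is unsatisfiable, the classical inference from $A$ to $\emptyset$ is refuted by $p\mapsto[p]$.
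\end{proof}

\subsection{First-order logic: negative results}

\begin{fact}\label{fact:four}
Some four-valued first-order scheme is classical under $st$ and has no Kleene map.
\end{fact}

\begin{proof}
On $\{0,1,a,*\}$, list the two entries $\forall\{1,a\}=0$ and $\exists\{0,a\}=1$. The first forces $h(a)=0$ and the second forces $h(a)=1$, so there is no Kleene map. By Boolean normality, only classical inferences are valid.

Given a model $M$ on $D$, define a classical model $N$ on $D\times\N$ with $c^N=(c^M,0)$. Let $P^N((d_1,n_1),\dots,(d_k,n_k))$ be $P^M(\bar d)$ if that value is Boolean, and the parity of $\max(0,n_1,\dots,n_k)$ otherwise. We claim that a formula with a Boolean value at $\bar d$ in $M$ has the same value in $N$ at every tuple projecting to $\bar d$. In the induction, only the two listed entries need attention. There the quantified formula takes the value $a$, so it is atomic. It takes two values, so the bound variable occurs in it. Give that variable the value $(d,n)$, where $d$ yields $a$ and $n$ is large. The parity of $n$ then makes the atom true or false as required. So every counterexample yields a classical one.
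\end{proof}

One might hope to repair the criterion by allowing for such examples. The next theorem excludes every effective repair.

\begin{theorem}\label{thm:hard}
Consider finite first-order schemes for $\neg,\wedge,\vee,\forall,\exists$.
\begin{enumerate}
\item It is undecidable whether a Boolean normal scheme is classical under $st$.
\item Given a scheme and a list of standards, classicality is $\Pi^0_2$-complete. It remains so for Boolean normal schemes with a single standard.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:hard}.
\end{proof}

By part 2, neither the finite presentations of first-order classical logic nor the finite non-presentations can be recursively enumerated.

\subsection{First-order logic: positive results}

The criterion does survive in the most familiar settings.

\begin{theorem}\label{thm:fo}
Let $\X$ be a first-order scheme, and assume one of the following.
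\begin{enumerate}
\item[(a)] $V=\{0,\hf,1\}$ and $\Sv$ is one of $st$, $ss$, $tt$, $ss\cap tt$, $ts$.
\item[(b)] $V$ is finite and every standard is pure.
\item[(c)] $V$ is finite, $\X$ is Boolean normal, $(V,\wedge,\vee)$ is a lattice with bottom $0$ and top $1$, and every standard has $1\in T$ and $0\in F$.
\end{enumerate}
Then $\ent$ is classical if and only if $(\X,\Sv)$ meets the Boole--Kleene criterion. In case (b), this means that the characteristic function of each $T$ collapses $\X$, quantifiers included.
\end{theorem}

\begin{proof}
See Lemmas~\ref{lem:core} and \ref{lem:map} for sufficiency, and Appendix~\ref{app:fo} for necessity.
\end{proof}

By Fact~\ref{fact:four}, case (a) does not extend to four values. Finiteness is needed in (b) and (c), as ordinary Boolean-valued models show. Take the Boolean algebra $V=\mathcal P(\N)$, with intersection and union as quantifiers, and the pure standard in which $T$ is a nonprincipal ultrafilter. The scheme is Boolean normal. A classically valid inference has a finite valid part, in which the meet of the premises lies below the join of the conclusions. So the scheme is classical. Yet $\forall$ sends the family of cofinite sets, which all lie in $T$, to $\emptyset$.

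For $\neg,\wedge,\vee,\forall,\exists$, case (a) gives a complete inventory. Under $st$ the connectives form one of the $16$ sub-Kleene, $256$ truth-collapsible or $256$ falsity-collapsible Boolean normal schemes of \cite{dsce}. The quantifiers are Boolean normal, and their other entries are chosen freely from the matching rows of Figure~\ref{fig:quant}. This gives
\[
16\cdot16+256\cdot64+256\cdot64=33{,}024
\]
presentations. Each of $ss$ and $tt$ has $2^{13}\cdot2^{9}=2^{22}$, and the other two relations have none.

\begin{figure}[ht]
\[
\begin{array}{lc|cccc}
&&\{\hf\}&\{1,\hf\}&\{0,\hf\}&\{0,\hf,1\}\\\hline
\text{sub-Kleene}&\forall&\hf&\hf&0,\hf&0,\hf\\
&\exists&\hf&1,\hf&\hf&1,\hf\\\hline
\text{truth-collapsible}&\forall&1,\hf&1,\hf&0&0\\
&\exists&1,\hf&1,\hf&1,\hf&1,\hf\\\hline
\text{falsity-collapsible}&\forall&0,\hf&0,\hf&0,\hf&0,\hf\\
&\exists&0,\hf&1&0,\hf&1
\end{array}
\]
\caption{All three-valued quantifiers that give classical logic under $st$}\label{fig:quant}
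\end{figure}

\section{Comparisons and perspectives}\label{sec:comp}

\subsection{Earlier work}

For pure standards, the propositional criterion reduces to collapsibility. That case is essentially Carnap's observation that multiple-conclusion consequence fixes the truth conditions of the connectives \cite{carnap}. Devyatkin \cite{dev09,dev14} studied matrices with classical consequence, both with $n$ values and with three values and arbitrary connectives. What Theorem~\ref{thm:main} adds concerns standards that are not pure. With quantifiers, even the pure case needs a further argument, as the Boolean-valued example shows. Ours rests on Lemma~\ref{lem:coord}, whose proof uses the minimal-set method of Hobby and McKenzie \cite{hm}.

Composing a valuation with a Kleene map gives a three-valued Sch\"utte valuation in Girard's sense \cite{girard}, and Lemma~\ref{lem:map} is the familiar argument that such valuations extend to classical ones. The converse in Theorem~\ref{thm:main} says that every propositional presentation arises in this way, through maps defined on the values alone. Chemla and \'Egr\'e \cite{ce} ask a different question, namely which connectives obey Gentzen's rules in both directions when all values are expressible.

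Equality of the propositional logics of two finite matrices is decidable \cite{dev13}. Caleiro, Filipe and Marcelino \cite{cfm} proved it undecidable for non-deterministic matrices, with a construction that also uses an error value. In Theorem~\ref{thm:hard} the tables are deterministic, and one of the two logics is always classical first-order logic.

\subsection{Asymmetric quantifiers and remaining questions}

It is asked in \cite[\S4.2]{dsce} which quantifiers should accompany an asymmetric conjunction. Figure~\ref{fig:quant} shows that classicality does not decide this: connectives and quantifiers need only share a Kleene map. One can also let the quantifiers themselves be asymmetric, by allowing arbitrary Boolean normal maps $\{0,\hf,1\}^D\to\{0,\hf,1\}$ on each domain $D$. The criterion for $st$ is unchanged, because the proofs of Lemmas~\ref{lem:core}, \ref{lem:map} and \ref{lem:st} apply to such maps. For example, well-order each domain and let $\forall$ return the first value other than $1$, or $1$ if there is none, with $\exists$ dual. These quantifiers give classical logic with each of the $16$ sub-Kleene schemes.

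We have not classified the infinite first-order presentations with pure standards, and we have not treated identity or function symbols. For $st$ alone, we show that the first-order problem is undecidable and lies in $\Pi^0_2$, but we do not determine its exact degree.

\appendix

\section{Proofs for the criterion}

\subsection{Sufficiency, in both languages}

\begin{lemma}\label{lem:core}
If some standard has a Boolean core, then ${\ent}\subseteq{\vDash_2}$.
\end{lemma}

\begin{proof}
Choose $a_0\in B_0$ and $a_1\in B_1$. In a classical counterexample, replace each atomic value $y$ by $a_y$. By induction, a formula with classical value $y$ now has a value in $B_y$. So the premises land in $T$ and the conclusions in $F$.
\end{proof}

\begin{lemma}\label{lem:map}
If every standard has a Kleene map, then ${\vDash_2}\subseteq{\ent}$.
\end{lemma}

\begin{proof}
Take a counterexample $M$ for a standard with Kleene map $h$. Obtain a classical valuation or model $N$ by replacing each atomic value $a$ by a Boolean $y$ with $h(a)\leI y$. Then $h(\|A\|_M)\leI\|A\|_N$ for every formula $A$, under every assignment to its free variables. For the inductive step, if $h(a_i)\leI y_i$ for all $i$, then
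\[
h(\star(\bar a))\leI\star^{\K}(h\bar a)\leI\star^{\CL}(\bar y).
\]
So $N$ is a classical counterexample.
\end{proof}

\subsection{Necessity, in the propositional language}

\begin{lemma}\label{lem:corenec}
If ${\ent}\subseteq{\vDash_2}$, then some standard has a Boolean core.
\end{lemma}

\begin{proof}
Take a Boolean valuation with both values on the variables, and let $\Gamma_y$ be the set of formulae with value $y$. Since $\Gamma_1\nvDash_2\Gamma_0$, there are a standard $(T,F)$ and a valuation $v$ with $v[\Gamma_1]\subseteq T$ and $v[\Gamma_0]\subseteq F$. Put $B_y=v[\Gamma_y]$. If $a_i=v(A_i)$ with $A_i\in\Gamma_{y_i}$, then $\star(\bar a)=v(\star(\bar A))$ and $\star(\bar A)\in\Gamma_{\star^{\CL}(\bar y)}$.
\end{proof}

\begin{lemma}\label{lem:mapnec}
If ${\vDash_2}\subseteq{\ent}$, then every standard has a Kleene map.
\end{lemma}

\begin{proof}
Fix $(T,F)\in\Sv$. Work in a language with a variable $p_a$ for each $a\in V$, and let $v(p_a)=a$. Any finite part of the inference from $v^{-1}[T]$ to $v^{-1}[F]$ can be renamed into the original language. There it is invalid in $\X$, hence classically invalid. By compactness, some Boolean valuation $b$ is $1$ on $v^{-1}[T]$ and $0$ on $v^{-1}[F]$.

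Put $R(a)=\{b(A):v(A)=a\}$. This set is nonempty, and it is $\{1\}$ for $a\in T$ and $\{0\}$ for $a\in F$. Applying $\star$ to formulae that witness $y_i\in R(a_i)$ shows that
\begin{equation}\label{eq:R}
y_i\in R(a_i)\text{ for all }i\quad\text{implies}\quad\star^{\CL}(\bar y)\in R(\star(\bar a)).
\end{equation}
Let $h(a)=y$ if $R(a)=\{y\}$, and $h(a)=\hf$ if $R(a)=\{0,1\}$. For Boolean $y$ we then have $y\in R(a)$ iff $h(a)\leI y$. Suppose $h(\star(\bar a))=c$ is Boolean. By \eqref{eq:R}, $\star^{\CL}(\bar y)=c$ for every Boolean $\bar y$ above $h\bar a$, so $\star^{\K}(h\bar a)=c$. This proves \eqref{eq:kleene}.
\end{proof}

\section{Proofs of the positive first-order results}\label{app:fo}

Given a standard $(T,F)$, a \emph{companion} of a model $M$ is a classical model that makes true every sentence with $M$-value in $T$, and makes false every sentence with $M$-value in $F$. By considering the inference between these two sets of sentences, we see that ${\vDash_2}\subseteq{\ent}$ holds iff every model has a companion for every standard. A companion may have elements that correspond to nothing in $M$. The proofs below have to control these elements.

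\subsection{Pure standards}

\begin{lemma}\label{lem:coord}
Let $V$ be a finite set with arbitrary binary operations $\wedge,\vee$. Every homomorphism $g$ from $V^n$ to the two-element lattice depends on at most one coordinate.
\end{lemma}

\begin{proof}
We may assume $g$ is onto. A \emph{polynomial} is a map $V^n\to V^n$ given by a term in $\wedge,\vee$, one variable, and parameters from $V^n$. Call a polynomial $e$ \emph{faithful} if $g\circ e=g$. The identity is faithful, so we can choose a faithful $e$ whose image $U$ has least size. Any faithful $k$ with values in $U$ permutes $U$, since $k\circ e$ is faithful and has image $k[U]\subseteq U$.

Let $x\cdot y$ be the result of applying $z\mapsto e(z\wedge y)$ to $x$ exactly $|U|!$ times. Then $x\cdot y\in U$ and $g(x\cdot y)=\min(g(x),g(y))$. If $g(y)=1$, the map $z\mapsto e(z\wedge y)$ is faithful and so permutes $U$. Hence $x\cdot y=x$ whenever $x\in U$ and $g(y)=1$.

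Now let $u,u'\in U$ with $g(u)=g(u')=1$. The polynomial $y\mapsto u\cdot y$ is faithful, so it is injective on $U$. It sends both $u$ and $u'$ to $u$, so $u=u'$. The same argument with $\vee$ shows that $U$ has just one element on which $g$ is $0$. Thus $U=\{u_0,u_1\}$ and $e(x)=u_{g(x)}$ for all $x$.

Choose a coordinate $i$ at which $u_0$ and $u_1$ differ. The $i$th coordinate of $e(x)$ determines $g(x)$. It depends only on $x_i$, because polynomials act coordinatewise.
\end{proof}

\begin{lemma}\label{lem:pure}
In case (b), if $\ent$ is classical then the criterion holds.
\end{lemma}

\begin{proof}
Fix a standard and let $h$ be the characteristic function of $T$. Theorem~\ref{thm:main}, applied with $0$-ary predicates as variables, shows that $h$ collapses the connectives.

Let $Y=\{a_1,\dots,a_n\}\subseteq V$. Take a model $M$ on $\{1,\dots,n\}$ with a constant $c_i$ naming each $i$, and with a unary predicate $P_f$ interpreted as $f$ for each $f\in V^n$. Let $N$ be a companion. Since the standard is pure, $\|A\|_N=h(\|A\|_M)$ for every sentence $A$.

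Suppose $A(x)$ and $B(x)$ define the same function in $M$, and write $A\leftrightarrow B$ for $(\neg A\vee B)\wedge(\neg B\vee A)$. The sentences $\forall x(A\leftrightarrow B)$ and $\forall x(A\leftrightarrow A)$ have the same value in $M$, hence in $N$. So $A$ and $B$ are coextensive in $N$.

Fix an element $d$ of $N$ and put $g(f)=P_f^N(d)$. Comparing $P_{f\wedge f'}x$ with $P_fx\wedge P_{f'}x$, and likewise for $\vee$, shows that $g$ is a homomorphism. If $f$ is constant with value $a$, comparing $P_fx$ with $P_fc_1$ gives $g(f)=h(a)$. By Lemma~\ref{lem:coord}, there is therefore an $i$ such that $g(f)=h(f_i)$ for all $f$.

Take $f=(a_1,\dots,a_n)$. As $d$ was arbitrary, $P_f^N$ takes only values in $h[Y]$. It takes all of them, at the constants $c_i$. Hence, for either quantifier,
\[
h(QY)=\|QxP_fx\|_N=Q^{\CL}(h[Y]).
\]
So $h$ collapses $\X$. It is onto because it respects negation, and so $T,F$ is a core.
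\end{proof}

\subsection{Three values}

By Corollary~\ref{cor:three}, $ts$ and $ss\cap tt$ fail already for the connectives, which include negation. Lemma~\ref{lem:pure} covers $ss$ and $tt$. It remains to treat $st$.

\begin{lemma}\label{lem:st}
A three-valued first-order scheme that is classical under $st$ is Boolean normal and has a Kleene map.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:three}, the connectives are Boolean normal and have a Kleene map $h$. We show that $\forall$ is Boolean normal and satisfies \eqref{eq:kleene} with the same $h$. The proof for $\exists$ is obtained by exchanging $0$ with $1$, $\wedge$ with $\vee$, and premises with conclusions.

For $0$-ary $p$, we have $p,\forall x\,p\nvDash_2\emptyset$ and $\emptyset\nvDash_2p,\forall x\,p$. The corresponding $st$-counterexamples give $\forall\{1\}=1$ and $\forall\{0\}=0$. Below, $f:D\to V$ is arbitrary.

\emph{Case 1: $h$ is $\tau_0$ or $\tau_1$.} Then $\neg\neg a=h(a)$ for all $a$. In an $st$-counterexample to the classically invalid inference from $\neg\neg Pc$ to $\neg\neg Pc',\forall x\neg\neg Px$, the formula $\neg\neg Px$ takes exactly the values $0$ and $1$. So $\forall\{0,1\}=0$, and $\forall$ is Boolean normal.

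Now interpret $P$ as $f$. The sentences $\neg\neg\forall xPx$ and $\forall x\neg\neg Px$ have the Boolean values $h(\forall f)$ and $\min(h\circ f)$. They classically entail each other, so these values are equal.

\emph{Case 2: $h$ is the identity.} Then $\neg\hf$, $\hf\wedge\hf$, $\hf\vee\hf$ and $0\vee\hf$ all equal $\hf$. Interpret $P$ as $f$ and $G$ as $\tau_0\circ f$. The formula $Gx\vee(Px\wedge\neg Px)$ defines $f$, and its universal closure classically entails $Gc$. Since $c$ may name any element, $\forall f=1$ implies that $f$ is constantly $1$.

If $f$ never takes the value $0$, then $Px\vee\neg Px$ defines $f$. Its universal closure is classically valid, so $\forall f\neq0$. These two observations give \eqref{eq:kleene}.

Finally, take an $st$-counterexample to the classically invalid inference from $\forall x(Px\vee\neg Px),Pc$ to $Pc',\forall xPx$. There $Px\vee\neg Px$ is constantly $1$, so $P$ takes exactly the values $0$ and $1$. Hence $\forall\{0,1\}=0$.
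\end{proof}

\subsection{Lattices}

\begin{lemma}
In case (c), if $\ent$ is classical then the criterion holds.
\end{lemma}

\begin{proof}
The pair $\{1\},\{0\}$ is a core. Fix a standard. Let $M$ have domain $\{1,\dots,|V|\}$, a $0$-ary predicate with value $a$ for each $a\in V$, and unary predicates $G_i$ with value $1$ at $i$ and $0$ elsewhere. Let $N$ be a companion. The sentences saying that the $G_i$ partition the domain into nonempty parts have value $1$ in $M$, so they hold in $N$.

Put $R(a)=\{\|A\|_N:A\text{ a sentence with }\|A\|_M=a\}$, and define $h$ from $R$ as in Lemma~\ref{lem:mapnec}. As there, \eqref{eq:R} holds for connectives. It remains to prove it for a quantifier $Q$ applied to a set $Y$.

Choose $y_a\in R(a)$ for each $a\in Y$. List sentences witnessing these choices as $A_1,\dots,A_{|V|}$, with repetitions if necessary, and let
\[
B(x)=\bigvee_i(G_ix\wedge A_i).
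\]
By the lattice laws, the values of $B$ in $M$ form the set $Y$. Its values in $N$ are exactly the $y_a$. So $QxB$ witnesses $Q^{\CL}(\bar y)\in R(QY)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{app:hard}

The schemes we construct are specified by lists, so they are Boolean normal, and $\{1\},\{0\}$ will be a core. By Lemma~\ref{lem:core}, such a scheme is classical iff every model has a companion.

\subsection{Undecidability for $st$}

Take a context-free grammar in Chomsky normal form and two nonterminals $Z_1,Z_2$. It is undecidable whether some word is derivable from both \cite{bps}.

Let $G$ consist of the terminal letters and the sets of nonterminals. For a letter $a$, let $\nu(a)$ be the set of $Z$ with a rule $Z\to a$. For a set $g$, let $\nu(g)=g$. Define
\[
g\circ g'=\{Z:\text{there is a rule }Z\to Z'Z''\text{ with }Z'\in\nu(g),\ Z''\in\nu(g')\}.
\]
A word is derivable from $Z$ iff some bracketing of it has a product $g$ with $Z\in\nu(g)$.

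The values are $0,1,*$, the \emph{cells} $(g,i,j)\in G\times\{0,1\}^2$, and a barred copy of each cell. We call $i$ and $j$ the left and right \emph{tags}. The listed entries are:
\begin{enumerate}
\item $(g,i,j)\wedge(g',j,k)=(g\circ g',i,k)$;
\item $\neg(g,i,j)=\overline{(g,i,j)}$;
\item $\overline{(g,i,j)}\vee\overline{(g',i,j)}=1$ if $Z_1\in\nu(g)$ and $Z_2\in\nu(g')$;
\item $\exists\{(a,i,0),(a,i,1)\}=1$ if $a$ is a letter.
\end{enumerate}
Part 1 of the theorem follows from the next lemma.

\begin{lemma}
This scheme is classical under $st$ iff no word is derivable from both $Z_1$ and $Z_2$.
\end{lemma}

\begin{proof}
Suppose $a_1\dots a_n$ is derivable from both. On the domain $\{0,1\}$ put $P_a(i,j)=(a,i,j)$. Let $A_1,A_2$ be the bracketings of
\[
P_{a_1}x_0x_1\wedge\dots\wedge P_{a_n}x_{n-1}x_n
\]
given by the two derivations. The sentences $\forall x\exists yP_axy$ and $\forall x_0\dots\forall x_n(\neg A_1\vee\neg A_2)$ all have value $1$, but are classically inconsistent.

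Conversely, suppose there is no common word, and let $M$ be a model on $D$. We build a companion.

\emph{The model.} Add a name for each element of $D$, and give these names and the old constants rank $0$. In $\omega$ stages, add a new constant $c_E$ for every sentence $E=\exists y\,\alpha(y)$ with $\alpha$ atomic, of rank greater than $0$ and than the rank of every constant in $E$. An \emph{assignment} $\rho$ sends the constants $c_E$ into $D$, and so gives every sentence a value. Fix one assignment $\rho_0$.

Call a sentence \emph{safe} if no assignment gives it the value $*$. As $*$ is infectious, the immediate subsentences and closed instances of a safe sentence are safe. Call $\alpha(c_E)$ a \emph{witness atom} if $E=\exists y\,\alpha(y)$ is safe and is evaluated by entry 4 under $\rho_0$. Let $N$ have all the constants as its domain, each naming itself. An atomic sentence is true in $N$ iff it is a witness atom or its $\rho_0$-value is $1$ or barred.

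\emph{Witness atoms.} For an atomic sentence $\alpha$, let $\ell_\alpha(\rho)$ and $r_\alpha(\rho)$ be its left and right tags under $\rho$. If its value is not a cell, let both be a dummy symbol. A function of $\rho$ \emph{depends} on a constant if changing $\rho$ at that constant alone can change its value. Its \emph{height} is the largest rank of such a constant, or $0$ if there is none.

Let $\alpha$ be a witness atom arising from $E$. By entry 4, $r_\alpha$ depends on $c_E$. Any other constant on which it depends occurs in $E$, and so has lower rank. On the other hand, $\ell_\alpha$ does not depend on $c_E$. Indeed, $E$ is safe, so under each assignment its instances are either all Boolean or all cells with one left tag. Thus, for witness atoms,
\begin{equation}\label{eq:height}
r_\alpha\text{ determines }\alpha,\qquad\text{and}\qquad\operatorname{height}(\ell_\alpha)<\operatorname{height}(r_\alpha).
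\end{equation}

\emph{The induction.} We show that a safe sentence with Boolean $\rho_0$-value has that value in $N$. Boolean-valued sentences of the original language are safe, so this makes $N$ a companion. Atoms are immediate. So are operations applied to Boolean arguments, since every element of $D$ has a name. If entry 4 is used, the quantified formula is atomic, because no operation outputs a cell whose first component is a letter. The witness atom then makes the sentence true.

There remains a safe sentence $B_1\vee B_2$ evaluated by entry 3. Suppose it is false in $N$. Then neither $B_k$ is atomic, so $B_k=\neg A_k$, where $A_k$ is a bracketed conjunction of atoms with cell values. Both $A_k$ are true in $N$, so these are witness atoms. List them from left to right as $\alpha_1,\dots,\alpha_n$ for $A_1$ and $\beta_1,\dots,\beta_m$ for $A_2$.

By safety, under each assignment these atoms are either all Boolean or all cells whose tags match as in entries 1 and 3. So the following are equalities of functions:
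\[
r_{\alpha_k}=\ell_{\alpha_{k+1}},\qquad r_{\beta_k}=\ell_{\beta_{k+1}},\qquad\ell_{\alpha_1}=\ell_{\beta_1},\qquad r_{\alpha_n}=r_{\beta_m}.
\]
By \eqref{eq:height}, $\alpha_n=\beta_m$, then $\alpha_{n-1}=\beta_{m-1}$, and so on. Hence one list is a final segment of the other. The heights of the functions $\ell$ increase strictly along each list, and $\ell_{\alpha_1}=\ell_{\beta_1}$, so the lists are equal. By entry 3, their letters under $\rho_0$ spell a word derivable from both $Z_1$ and $Z_2$. This is a contradiction.
\end{proof}

\subsection{The upper bound}

For each predicate $P$ and value $a$, take a classical predicate $P^a$, with axioms saying that the $P^a$ partition the tuples. The statement ``$A$ has value $a$'' translates effectively into a classical formula $A^a$. Connectives are translated through their tables, and
\[
(QxA)^a=\bigvee_{Y:\,QY=a}\Big(\bigwedge_{b\in Y}\exists xA^b\ \wedge\ \forall x\bigvee_{b\in Y}A^b\Big).
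\]
Validity for one standard thus becomes classical unsatisfiability. So $\ent$ is compact, and its finite inferences are recursively enumerable, uniformly in $(\X,\Sv)$. The same holds for $\vDash_2$. Classicality is therefore the equality of two recursively enumerable sets, which is a $\Pi^0_2$ condition.

\subsection{Programs on arrays}

Whether a Turing machine halts on every unary input is $\Pi^0_2$-complete \cite{soare}. We first translate this problem into a form that quantifier tables can test.

An \emph{array} is a map $D^3\to\Lambda$, where $D$ is nonempty and $\Lambda$ is a finite set of \emph{colours}. An \emph{$i$-line} is a subset of $D^3$ obtained by varying coordinate $i$ and fixing the other two. A \emph{program} is a finite directed graph without parallel edges, with an initial and a final vertex. Each edge $\delta$ carries a direction $i_\delta\in\{1,2,3\}$ and a family $\mathcal F_\delta$ of subsets of $\Lambda^2$.

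A \emph{run on $D$} is a walk $q_0,\dots,q_m$ from the initial to the final vertex, together with arrays $f_0,\dots,f_m$, subject to the following condition. If $\delta$ is the edge from $q_j$ to $q_{j+1}$, then
\begin{equation}\label{eq:run}
\{(f_j(p),f_{j+1}(p)):p\in L\}\in\mathcal F_\delta\quad\text{for every $i_\delta$-line }L.
\end{equation}

\begin{lemma}\label{lem:program}
From a Turing machine one can compute a program that has a run on $\N$ if the machine diverges on some input, and has no run on any set otherwise.
\end{lemma}

\begin{proof}
We use the standard encoding of computations by tilings (see \cite[Appendix A]{bgg}). It gives a finite set $\Theta$, relations $H,W\subseteq\Theta^2$ and tiles $\theta_0,\theta_1$ with the following property. The machine diverges on some input iff there is $t:\N^2\to\Theta$ such that
\begin{equation}\label{eq:tiling}
\begin{gathered}
(t(x,y),t(x+1,y))\in H\ \text{ and }\ (t(x,y),t(x,y+1))\in W\ \text{ for all }x,y,\\
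t(0,0)=\theta_0,\qquad t(n,0)=\theta_1\ \text{ for some }n.
\end{gathered}
\end{equation}
Rows encode successive configurations, and no tile carries a halting state. The bottom row uses reserved tiles: $\theta_0$ is followed by input strokes and then by the blank tile $\theta_1$. The last condition says that the input is finite.

A colour consists of three tiles $t,u,w$, four bits $S,E,S',E'$, and one more bit, the \emph{mark}. Every edge requires all components other than the mark to stay unchanged. The program begins with three edges, one in each direction, that check the following on every line.
\begin{enumerate}
\item $u,S',E'$ are constant, and $E$ holds somewhere.
\item $w,S,E$ are constant, and $E'$ holds somewhere.
\item $t$ is constant, $S$ holds somewhere, and $S'$ holds somewhere. Also, at each point, $S$ implies $(t,u)\in H$, $E$ implies $t=u$, $S'$ implies $(t,w)\in W$, and $E'$ implies $t=w$.
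\end{enumerate}
For a condition $\beta$ on colours, the edge $\mu_i(\beta)$ has direction $i$. It requires every point marked in the new array to satisfy $\beta$ and to share its $i$-line with a point marked in the old array. The program continues with
\[
\mu_3(t=\theta_0);\quad\big(\mu_3(S);\ \mu_1(E)\big)^{*};\quad\mu_3(t=\theta_1);\quad\mu_1(\text{true});\quad\mu_2(\text{true}),
\]
where the star denotes a cycle that may be repeated any number of times. The last edge also requires every point of the new array to be marked. All these requirements have the form \eqref{eq:run}.

Suppose $t$ satisfies \eqref{eq:tiling}. At $(x,y,z)\in\N^3$ use the tiles $t(x,y)$, $t(z,y)$, $t(x,z)$, and let $S,E,S',E'$ mean $z=x+1$, $z=x$, $z=y+1$, $z=y$. Begin with all points marked, and at each step mark all points allowed. After $k$ turns of the cycle, $(k,0,k)$ is marked. Leave the cycle after $n$ turns. The last three edges then mark all $(n,0,z)$, all $(x,0,z)$, and finally all points. This is a run.

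Conversely, take any run. By the first three checks, the components can be written as $t(x,y)$, $u(y,z)$, $w(x,z)$, $S(x,z)$, $E(x,z)$, $S'(y,z)$ and $E'(y,z)$. Write $x\to x'$ if $S(x,z)$ and $E(x',z)$ hold for some $z$. Every $x$ has a successor, and $x\to x'$ implies $(t(x,y),t(x',y))\in H$ for all $y$. Likewise every $y$ has a successor $y'$ with $(t(x,y),t(x,y'))\in W$ for all $x$.

Tracing a marked point backwards through the run gives $y_0$ and $x_0\to\dots\to x_n$ with $t(x_0,y_0)=\theta_0$ and $t(x_n,y_0)=\theta_1$. Extend these to infinite sequences of successors $(x_i)$ and $(y_j)$. Then $(i,j)\mapsto t(x_i,y_j)$ satisfies \eqref{eq:tiling}.
\end{proof}

\subsection{From programs to schemes}

Fix a program. A \emph{tag} is now an element $\epsilon\in\{0,1\}^3$. Tags will force each test to be made in the right direction. The values are:
\begin{itemize}
\item $0$, $1$, $*$ and $\ok$;
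\item \emph{cells} $(q,k,\epsilon)$, with $q$ a vertex and $k\in\Lambda$, and their barred copies;
\item \emph{links} $(\delta,k,k',\epsilon)$, with $\delta$ an edge and $k,k'\in\Lambda$;
\item $s_{ij}$ and $s_i$ for $i,j\in\{0,1\}$, and $r_\delta,r'_\delta$ for $\delta$ an edge or the symbol ${\sf end}$.
\end{itemize}
The standard is $(\{1,\ok\},\{0\})$. The listed entries are:
\begin{enumerate}
\item $\neg(q,k,\epsilon)=\overline{(q,k,\epsilon)}$.
\item $\overline{(q,k,\epsilon)}\vee(q',k',\epsilon)=(\delta,k,k',\epsilon)$ if $\delta$ is an edge from $q$ to $q'$.
\item $\exists Y=s_{ij}$ if $Y$ consists of cells at the initial vertex, and the tags in $Y$ are exactly $(i,j,0)$ and $(i,j,1)$.
\item $\exists\{s_{i0},s_{i1}\}=s_i$ and $\exists\{s_0,s_1\}=\ok$.
\item $\forall Y=r_\delta$ if $Y$ consists of links with edge $\delta$, their tags agree outside place $i_\delta$, and their colour pairs form a member of $\mathcal F_\delta$.
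\item $\forall Y=r_{\sf end}$ if $Y$ consists of barred cells at the final vertex.
\item $\forall\{r_\delta\}=r'_\delta$ and $\forall\{r'_\delta\}=\ok$, for $\delta$ an edge or ${\sf end}$.
\end{enumerate}

\begin{lemma}\label{lem:scheme}
If the program has a run on $\N$, this scheme is not classical. If the program has no run on any set, the scheme is classical.
\end{lemma}

\begin{proof}
Given a run on $\N$, interpret ternary predicates by $P_j(p)=(q_j,f_j(p),p\bmod2)$. Write $P_j$ for $P_jx_1x_2x_3$, and consider
\[
\exists x_1\exists x_2\exists x_3\,P_0,\qquad\forall\bar x\,(\neg P_j\vee P_{j+1})\quad(j<m),\qquad\forall\bar x\,\neg P_m.
\]
In the sentence for a step along $\delta$, quantify $x_{i_\delta}$ innermost. All these sentences have value $\ok$, and together they are classically inconsistent.

Now suppose there is no run, and let $M$ be a model on $D$. We build a companion.

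\emph{Sentences with value $\ok$.} Reading the entries backwards shows that each such sentence is of one of four kinds, where $\alpha,\alpha'$ are atoms that take only cell values:
\begin{itemize}
\item a \emph{start} sentence $\exists x\exists y\exists z\,\alpha$, whose three variables are distinct by entries 3 and 4;
\item a \emph{step} sentence, with three universal quantifiers before $\neg\alpha\vee\alpha'$, all of whose instances are links with the same edge;
\item an \emph{end} sentence, with three universal quantifiers before $\neg\alpha$;
\item a \emph{degenerate} sentence, with a possibly empty quantifier prefix before $\gamma$ or $\gamma\vee\alpha'$, where $\gamma$ is an atom whose values are never $0$ or cells.
\end{itemize}

\emph{The model.} Extend $D$ to $D'$ by adding three new elements for each start sentence. Fix a map $\pi:D'\to D$ that is the identity on $D$. A \emph{fact} is an expression $P(\bar e)$ with $\bar e$ in $D'$, and its value is $P^M(\pi\bar e)$. The \emph{derivable} facts form the least set such that:
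\begin{itemize}
\item for each start sentence, the instance of $\alpha$ at its three new elements is derivable;
\item if $A$ is derivable and $\neg A\vee A'$ is an instance over $D'$ of a step sentence, then $A'$ is derivable.
\end{itemize}
All derivable facts have cell values. Let $N$ have domain $D'$ and interpret constants as $M$ does. A fact is true in $N$ iff it is derivable or its value is neither $0$ nor a cell.

No listed entry has a Boolean output, and $\pi$ is onto. So by induction, a formula with a Boolean value at $\pi\bar e$ in $M$ has that value at $\bar e$ in $N$. Start, step and degenerate sentences are true in $N$ by construction. It remains to show that end sentences are true.

\emph{A false end sentence gives a run.} If one is false, there is a chain of facts $A_0,\dots,A_m$ with these properties: $A_0$ is the instance of a start sentence at its new elements $e_1,e_2,e_3$; each $\neg A_j\vee A_{j+1}$ is an instance of a step sentence; and $\neg A_m$ is an instance of an end sentence.

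For $p\in D^3$, evaluate these facts using the variant of $\pi$ that sends $e_k$ to $p_k$ for $k=1,2,3$. By the entries, the value of $A_j$ has the form
\[
(q_j,\ f_j(p),\ \epsilon(p)).
\]
Here $q_0,\dots,q_m$ is a walk from the initial to the final vertex that does not depend on $p$. By entry 2, the tag $\epsilon(p)$ does not depend on $j$. Entries 3 and 4, applied to the start sentence, show that $\epsilon_k$ is nonconstant on every $k$-line. Hence each of $e_1,e_2,e_3$ occurs in every $A_j$.

Consider the step sentence used from $A_j$ to $A_{j+1}$, and let $\delta$ be its edge. Its constants denote elements of $D$. So its three quantifiers bind distinct variables, which are instantiated by $e_1,e_2,e_3$ in some order. Say the innermost is instantiated by $e_k$. Then the values of $\neg A_j\vee A_{j+1}$ along any $k$-line form a set to which entry 5 applies. Since $\epsilon_k$ varies along that line, $k=i_\delta$. So entry 5 gives \eqref{eq:run} for $f_j$ and $f_{j+1}$.

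We have obtained a run on $D$, contrary to assumption. Hence $N$ is a companion.
\end{proof}

By Lemmas~\ref{lem:program} and \ref{lem:scheme}, we can compute from each Turing machine a finite Boolean normal scheme with one standard that is classical iff the machine halts on every input. With the upper bound, this proves part 2 of Theorem~\ref{thm:hard}.

\end{document}
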